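\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{question}{Question}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\Unif}{\mathrm{Unif}}

\title{An Exact Criterion for the Convergence of Nonstationary Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recursion $a_{n+1}=\sum_{j=1}^n p_n(j)a_j$ with probability weights confined by $f(n)\le np_n(\cdot)\le c(n)$. Lepsveridze and Mossel found the threshold for convergence when $f$ and $c$ are powers of $\log n$. We give a necessary and sufficient condition for every non-increasing $f$ and non-decreasing $c$, with no assumption on growth or regularity. We also determine the worst-case rate of convergence up to a constant in the exponent. If $c(n)=O(n^{1/2-\epsilon})$, the condition is the divergence of an explicit series. This simpler form can fail when $c(n)\le\sqrt n$, and no termwise series test exists without monotonicity.
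\end{abstract}

\section{Introduction}

A sequence whose terms are averages of all earlier terms is bounded, but it may oscillate forever. Uniform weights rule this out, while unrestricted weights allow any two old values to be repeated in turn. This paper locates the boundary between the two behaviors.

Fix an initialization $a_1,\ldots,a_k\in\RR^d$ and probability measures $p_n$ on $[n]=\set{1,\ldots,n}$, and let
\begin{equation}\label{eq:rec}
a_{n+1}=\sum_{j=1}^n p_n(j)a_j\quad\text{for } n\ge k.
\end{equation}
The weights are \emph{admissible} for a floor $f$ and a ceiling $c$ if
\begin{equation*}
\frac{f(n)}{n}\le p_n(j)\le\frac{c(n)}{n}\quad\text{for all } n\ge k \text{ and } j\in[n].
\end{equation*}
We assume $0\le f(n)<1<c(n)$, since $f(n)=1$ or $c(n)=1$ leaves only the uniform measure. The envelopes $f,c$ \emph{force convergence} if $\set{a_n}$ converges for every $k$, every initialization and all admissible weights.

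\begin{question}
Which envelopes force convergence, and at what rate?
\end{question}

Lepsveridze and Mossel \cite[Theorem 1]{LM} showed that $f(n)=A(\log n)^{-\alpha}$ and $c(n)=B(\log n)^{\beta}$, with $\alpha,\beta>0$, force convergence exactly when $\alpha+\beta/2\le1$. We treat all \emph{monotone} envelopes, meaning that $f$ is non-increasing and $c$ is non-decreasing. The answer involves two functions. With $x_+\triangleq\max\set{x,0}$, the \emph{contraction} is
\begin{equation*}
\theta(n)\triangleq\frac{f(n)}{c(n)^{(1-f(n))/2}}+(2-c(n))_+,
\end{equation*}
and the \emph{memory} is
\begin{equation*}
M(n)\triangleq\sum_{m\ge n}\frac{r(m)}{m^2},\qquad\text{where}\quad r(n)\triangleq\frac{c(n)}{\max\set{f(n),1/c(n)}}.
\end{equation*}
When $M(1)<\infty$, the memory determines a sequence of \emph{scales}
\begin{equation*}
n_0\triangleq1,\qquad n_{t+1}\triangleq\min\set{n: M(n)\le\frac{1}{2n_t}}.
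\end{equation*}

\begin{theorem}\label{thm:main}
Let $f$ and $c$ be monotone envelopes.
\begin{itemize}
\item[-] If $M(1)<\infty$ and $\sum_{t}\theta(n_t)=\infty$, then they force convergence.
\item[-] Otherwise, every non-constant initialization has admissible weights for which $\set{a_n}$ does not converge.
\end{itemize}
\end{theorem}

The partial sums of the same series govern the rate. Write
\begin{equation*}
\omega(n)\triangleq\sup_{i,j\ge n}\abs{a_i-a_j}\qquad\text{and}\qquad S(n)\triangleq\sum_{t:\,n_t\le n}\theta(n_t).
\end{equation*}

\begin{theorem}\label{thm:rate}
There is an absolute constant $\kappa>0$ with the following property. For any monotone envelopes with $M(1)<\infty$ and any non-constant initialization, there is a constant $C$ such that
\begin{itemize}
\item[-] all admissible weights give $\omega(n)\le Ce^{-\kappa S(n)}$ for all $n$;
\item[-] some admissible weights give $\omega(n)\ge C^{-1}e^{-CS(n)}$ for all $n$.
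\end{itemize}
\end{theorem}

Under a growth bound, the scales can be eliminated.

\begin{cor}\label{cor:series}
Let $f$ and $c$ be monotone envelopes with $r(n)=O(n^{1-\epsilon})$ for some $\epsilon>0$, which holds if $c(n)=O(n^{1/2-\epsilon})$. They force convergence if and only if
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty\frac{f(n)\,c(n)^{-(1-f(n))/2}+(2-c(n))_+}{n\log(2c(n))}=\infty.
\end{equation}
Moreover, the partial sums $\Lambda(n)$ of this series satisfy $1+\Lambda(n)\asymp1+S(n)$.
\end{cor}

Here are some special cases. Envelopes given by a formula for large $n$ are extended to small $n$ by constants.
\begin{itemize}
\item[-] For the envelopes of \cite[Theorem 1]{LM}, put $s=\alpha+\beta/2$. The terms of \eqref{eq:series} have order $1/(n(\log n)^s\log\log n)$, which recovers the threshold $s=1$. The worst-case value of $\omega(n)$ is
\begin{equation*}
\exp\paren{-\Theta\paren{\frac{(\log n)^{1-s}}{\log\log n}}}\ \text{ if } s<1,\qquad(\log\log n)^{-\Theta(1)}\ \text{ if } s=1.
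\end{equation*}
When $s=1$, convergence survives dividing the floor by $(\log\log\log n)^\gamma$ exactly when $\gamma\le1$.
\item[-] A constant floor $A\in(0,1)$ and the ceiling $B(\log n)^\beta$ force convergence exactly when $\beta\le2/(1-A)$. The range $\beta\le2$ is covered by \cite[Theorem 3]{LM}, but the true threshold depends on $A$.
\item[-] With a constant ceiling $B\ge2$, the condition is $\sum_nf(n)/n=\infty$.
\item[-] With no floor, the condition is $\sum_n(2-c(n))_+/n=\infty$.
\end{itemize}

Section~\ref{sec:series} shows that Corollary~\ref{cor:series} is false with $\epsilon=0$. We do not characterize non-monotone envelopes, but we prove there that no termwise series test can do so.

\subsection{Related Work}

\paragraph{Envelope bounded weights.}
The model and the closest result are due to Lepsveridze and Mossel \cite{LM}. We keep their overall plan, which is to shrink an interval containing the tail for convergence, and to push the sequence alternately up and down for divergence. Lemma~\ref{lem:memory} extends their Lemma 4, and the first part of Proposition~\ref{prop:lower} is essentially their Lemma 6. The main additions are a contraction estimate that remains sharp for constant floors and for ceilings below $2$, and a construction that recovers old values after the envelopes widen abruptly. Our proofs do not use majorization or rely on results of \cite{LM}.

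\paragraph{Recurrences with full history.}
For weights depending only on $n-j$, convergence is the subject of the renewal theorem of Erd\H{o}s, Feller and Pollard \cite{EFP}. Babai and Lengyel \cite{BL} give a criterion for non-stationary recurrences in which the immediate predecessor keeps a weight bounded away from zero. Cator and Don \cite{CD} study non-convergence when the weights concentrate near a fixed fraction of $n$.

\paragraph{Consensus and ergodicity coefficients.}
As observed in \cite{LM}, the recursion is a version of DeGroot's model \cite{DeGroot} with agents arriving one at a time. Summing contraction coefficients over blocks of time is the classical route to weak ergodicity of inhomogeneous Markov chains \cite{Hajnal}. Theorem~\ref{thm:main} has this form, with blocks and coefficients computed from the envelopes. The balance of positive and negative parts in Lemma~\ref{lem:floor} is the one that defines expectiles; see \cite{BKMR}.

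\section{Reduction}

Envelopes are monotone unless stated otherwise. Upper bounds can be proved one coordinate at a time, and lower bounds in any coordinate where the initialization is non-constant, so we take $d=1$. Affine maps of $\RR$ preserve \eqref{eq:rec}. We write $\bar a_n\triangleq(a_1+\cdots+a_n)/n$, and call a sequence \emph{admissible from $k$} if it satisfies \eqref{eq:rec} with admissible weights.

Given $a_1,\ldots,a_n$, a value is \emph{available} if some admissible $p_n$ produces it as $a_{n+1}$. The available values form an interval containing $\bar a_n$. An \emph{extension} of a finite sequence is obtained by repeatedly appending available values. In particular, we can always append copies of the current mean. The next lemma lets our constructions start from any non-constant initialization.

\begin{lemma}\label{lem:start}
Let $a_1,\ldots,a_k$ be non-constant with $\bar a_k=0$, and let $N>k$. There is $\tau>0$ such that any $a_{k+1},\ldots,a_N\in[-\tau,\tau]$ form an extension.
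\end{lemma}

\begin{proof}
Let $\rho=\min\set{1-f(1),c(1)-1}$, and let $R>0$ be the difference between the largest and smallest initial terms. Start from uniform weights and move mass at most $\rho/n$ between these two terms. This makes every value within $\rho R/n$ of $\bar a_n$ available, so $\tau=\rho R/(2N)$ works.
\end{proof}

We record some elementary bounds. The function $\theta$ is non-increasing with values in $[0,2]$, and $r$ is non-decreasing with $c\le r\le c^2$. If $M(1)<\infty$, then for integers $x\le y$,
\begin{equation}\label{eq:M}
M(x)\ge\frac{r(x)}{x},\qquad M(x)-M(y)\le\frac{2r(y)}{x},\qquad M(2x)\ge\frac{M(x)}{4}.
\end{equation}
The first two follow from $1/x\le\sum_{m\ge x}m^{-2}\le2/x$, and the third from keeping only the even terms of $M(2x)$. Proposition~\ref{prop:scales} in the appendix deduces that
\begin{equation}\label{eq:scales}
2c(n_{t+1})\le\frac{n_{t+1}}{n_t}\le7c(n_{t+2})^2.
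\end{equation}

\section{Comparison}

This section explains the name of $M$: once $N$ terms are fixed, changing one of them by $1$ moves each later term by at most $4M(N)$. The proof compares the sequence with a concave barrier.

\begin{lemma}[Memory]\label{lem:memory}
Suppose $M(1)<\infty$ and $\set{a_n}$ is admissible from $N$. Then
\begin{equation*}
a_n\le4M(N)\sum_{j\le N}(a_j)_+\quad\text{for all } n>N.
\end{equation*}
\end{lemma}

\begin{proof}
Let $E=\sum_{j\le N}(a_j)_+$, and define
\begin{equation*}
d_i\triangleq4E\sum_{m\ge\max\set{i,N}}\frac{r(m)}{m^3}\qquad\text{and}\qquad g_n\triangleq\sum_{1\le i<n}d_i.
\end{equation*}
Exchanging sums gives $0\le g_n\le4EM(N)$. The $d_i$ are non-increasing, and $d_n\ge2Er(n)/n^2$ for $n\ge N$.

Fix $n\ge N$ and let $Y=n+1-J$ with $J\sim p_n$. The floor gives $\mathbb EY\ge f(n)n/2$. The ceiling gives $\mathbb P(Y\le y)\le c(n)y/n$ for all real $y\ge0$, so $\mathbb EY\ge n/(2c(n))$. Together these say $\mathbb EY\ge nc(n)/(2r(n))$, whence
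\begin{equation*}
g_{n+1}-\sum_{j\le n}p_n(j)g_j\ge d_n\,\mathbb EY\ge\frac{c(n)E}{n}.
\end{equation*}
If $a_j\le g_j$ for all $N<j\le n$, then $a_{n+1}\le\sum_jp_n(j)g_j+c(n)E/n\le g_{n+1}$. The lemma follows by induction.
\end{proof}

\section{Main Technical Tools}

Two propositions carry the proof. The first says that a bounded number of scales contract the oscillation by a fraction of order $\theta$, provided the ceiling does not more than double over them. To account for old terms, it uses the averaged oscillation
\begin{equation*}
W(n)\triangleq\frac1n\sum_{j\le n}\omega(j).
\end{equation*}
Since $\omega$ is non-increasing, so is $W$, and $\omega\le W$.

\begin{prop}\label{prop:upper}
There is an absolute constant $\kappa_0\in(0,1/4]$ with the following property. Suppose $M(1)<\infty$, the sequence $\set{a_n}$ is admissible from $n_t$, and $c(n_{t+12})\le2c(n_t)$. Then
\begin{equation*}
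W(n_{t+13})\le\paren{1-\frac{\kappa_0}{2}\theta(n_{t+12})}W(n_t).
\end{equation*}
\end{prop}

The second gives two ways to return close to a value that the sequence has taken many times. From now on, $\nu\triangleq(1-f(1))/224$.

\begin{prop}\label{prop:lower}
Let $x\ge2$ and $y\ge4x$ be powers of two with $c(x)\ge4$. Suppose that at least $m\ge1$ of the terms $a_1,\ldots,a_x$ equal $U$, and that one of the following holds:
\begin{enumerate}
\item $y\le c(x)m$ and $\ell\ge f(x)(4x/y)^{1-f(x)}$;
\item $1\le mM(y)<\infty$ and $\ell\ge(16M(y)/M(x))^{\nu/4}$.
\end{enumerate}
Then there are an extension to time $y$ and a number $V$ such that $a_n=V$ for $y/2<n\le y$, the list $\bar a_x,\bar a_y,V,U$ is monotone, and
\begin{equation*}
\abs{U-V}\le\ell\abs{U-\bar a_x}.
\end{equation*}
\end{prop}

\begin{rmk}
Take $x/m$ and $y/x$ of order $\sqrt{c}$ in the first case. The loss $\ell$ then has order $fc^{-(1-f)/2}$, which matches Proposition~\ref{prop:upper}. The second case loses more. It will be used only where $r$ doubles, and there the losses are summable.
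\end{rmk}

\subsection{Tools for Upper Bounds}

We prove one lemma for each summand of $\theta$. In both, $0\le f_*<1<c_*$ are constants, and $a_1,\ldots,a_N\in[0,1]$ satisfy
\begin{equation}\label{eq:frozen}
a_{n+1}=\sum_{j\le n}p_n(j)a_j\quad\text{with}\quad f_*\le np_n(j)\le c_*\quad\text{for } k\le n<N.
\end{equation}

\begin{lemma}\label{lem:floor}
Assume \eqref{eq:frozen} with $N\ge q^4k$, where $q=\ceil{\sqrt{2c_*}}$. Then one of the sequences $u=a$ and $u=1-a$ satisfies
\begin{equation*}
u_n\ge\frac1{12}f_*c_*^{-(1-f_*)/2}\quad\text{for all } q^2k<n\le N.
\end{equation*}
\end{lemma}

\begin{proof}
For either choice of $u$ and $k\le n<N$, we have $u_{n+1}\ge f_*\bar u_n$. By Bernoulli's inequality,
\begin{equation}\label{eq:slow}
\bar u_{n+1}\ge\paren{1-\frac{1-f_*}{n+1}}\bar u_n\ge\paren{\frac n{n+1}}^{1-f_*}\bar u_n.
\end{equation}
Put $\gamma=\frac12q^{-(1-f_*)}$. We first choose $u$ and integers $x,y$ so that
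\begin{equation}\label{eq:window}
k\le x\le q^2k,\qquad c_*x\le y\le N,\qquad\bar u_n\ge\gamma\ \text{ for } x\le n\le y.
\end{equation}
\begin{itemize}
\item[-] If $\bar a_n\ge\gamma$ throughout $[qk,q^3k]$, take $u=a$, $x=qk$ and $y=q^3k$.
\item[-] Otherwise $\bar a_z<\gamma$ for some $z\in[qk,q^3k]$. Take $u=1-a$, $x=\ceil{z/q}$ and $y=qz$, so that $y\ge q^2x/2\ge c_*x$. For $x\le n\le z$, applying \eqref{eq:slow} to $a$ gives $\bar a_n\le q^{1-f_*}\bar a_z<1/2$, so $\bar u_n>1/2$. For $z\le n\le y$, applying it to $u$ gives $\bar u_n\ge q^{-(1-f_*)}\bar u_z\ge\gamma$.
\end{itemize}

Let $h=f_*\gamma/2$. By \eqref{eq:window}, $u_n\ge f_*\gamma\ge h$ for $x<n\le y$. Now let $y\le n<N$ and suppose that $u_j\ge h$ for all $x<j\le n$. Using the floor on the positive parts and the ceiling on the negative parts,
\begin{align*}
n(u_{n+1}-h)&\ge f_*\sum_{j\le y}(u_j-h)_+-c_*\sum_{j\le x}(h-u_j)_+\\
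&\ge f_*y(\gamma-h)-c_*xh\ \ge\ h(y-c_*x)\ \ge\ 0.
\end{align*}
Hence $u_n\ge h$ for all $x<n\le N$. The stated bound follows from $q\le3\sqrt{c_*}$.
\end{proof}

A ceiling below $2$ creates a gap even without a floor, because a new extreme term then needs a strict majority on its side.

\begin{lemma}\label{lem:ceiling}
Assume \eqref{eq:frozen} with $c_*<2$ and $N\ge5k$. Then one of the sequences $u=a$ and $u=1-a$ satisfies
\begin{equation*}
u_n\ge\frac{2-c_*}{44}\paren{\frac kN}^{26}\quad\text{for all } 5k<n\le N.
\end{equation*}
\end{lemma}

\begin{proof}
Let $h=(2-c_*)/4$ and
\begin{equation*}
D_n\triangleq\#\set{j\le n:a_j\ge1/2}-\#\set{j\le n:a_j<1/2}.
\end{equation*}
Let $k\le n<N$. If $D_n\ge0$, the terms below $1/2$ carry weight at most $c_*/2$, so $a_{n+1}\ge h$. Likewise $D_n\le0$ gives $a_{n+1}\le1-h$. Therefore $a_{n+1}\notin[h,1-h]$ implies $\abs{D_{n+1}}=\abs{D_n}+1$.

Put $x=5k$. Among the first $x$ terms, let $P$ count those below $h$ and $Q$ those above $1-h$. The walk $\abs{D_n}$ makes exactly $(x+\abs{D_x})/2$ upward steps by time $x$, so
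\begin{equation*}
P+Q\le k+\frac{x+\abs{D_x}}2,\qquad\text{while}\qquad\min\set{P,Q}\le\frac{x-\abs{D_x}}2.
\end{equation*}
Adding these gives $\min\set{P,Q}\le2k$. Thus, for one choice of $u$, at least $3x/5$ of the first $x$ terms are at least $h$.

Suppose more generally that $y\ge x$ and that at least $3y/5$ of $u_1,\ldots,u_y$ are at least $h'$. For $y\le n\le1.1y$ with $n<N$, the other indices in $[n]$ carry weight at most $2(1-3y/(5n))\le10/11$. So $u_{n+1}\ge h'/11$, and the supposition holds again with $y$ replaced by $\min\set{N,\floor{1.1y}+1}$ and $h'$ by $h'/11$. Starting from $(x,h)$, we reach $N$ within $1+\log_{1.1}(N/k)$ rounds. Since $1.1^{26}>11$, the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $f_*,c_*,\theta_*$ be the values of $f,c,\theta$ at $n_{t+12}$, and put $k=n_{t+3}$.

\begin{claim}\label{claim:gap}
There is an absolute $\kappa_0\in(0,1/4]$ such that, for every sequence $\set{b_n}\subset[0,1]$ admissible from $k$, the terms with $n\ge n_{t+12}$ lie in an interval of length $1-\kappa_0\theta_*$.
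\end{claim}

To see this, put $x=n_{t+7}$ and $N=n_{t+11}$. By monotonicity, $b$ satisfies \eqref{eq:frozen}. For $i\ge t$, \eqref{eq:scales} gives $n_{i+1}/n_i\ge2c(n_t)\ge\max\set{2,c_*}$, and so $n_{i+2}/n_i\ge2\sqrt{2c_*}\ge q$, with $q$ as in Lemma~\ref{lem:floor}. Hence $x\ge\max\set{q^2,5}k$ and $N\ge q^4k$. If $c_*<2$, then \eqref{eq:scales} also gives $N/k\le28^8$.

Apply Lemma~\ref{lem:floor} if the first summand of $\theta_*$ is at least the second, and Lemma~\ref{lem:ceiling} otherwise. For a small absolute $\kappa_0$ and for $u=b$ or $u=1-b$, we obtain
\begin{equation*}
u_n\ge h\triangleq2\kappa_0\theta_*\quad\text{for } x<n\le N.
\end{equation*}
Since $M(N)\le1/(2n_{t+10})\le1/(16x)$, Lemma~\ref{lem:memory} applied to $h-u$ gives $h-u_n\le4M(N)xh\le h/4$ for all $n>N$. This proves the claim.

\medskip
Now let $I$ be the smallest closed interval containing all $a_n$ with $n\ge n_t$. For $j\le k$ let $b_j$ be the point of $I$ nearest to $a_j$, and continue $b$ with the same weights as $a$. Then $b$ stays in $I$, the difference $e=a-b$ is admissible from $k$, and
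\begin{equation*}
\sum_{j\le k}\abs{e_j}\le\sum_{j\le n_t}\paren{\omega(j)-\omega(n_t)}=n_t\paren{W(n_t)-\omega(n_t)}.
\end{equation*}
Also $M(k)\le1/(2n_{t+2})\le1/(8n_t)$. By Lemma~\ref{lem:memory} for $e$ and $-e$, the terms $e_n$ with $n>k$ lie in an interval of length $(W(n_t)-\omega(n_t))/2$. Applying Claim~\ref{claim:gap} to $b$ after rescaling, and using $\kappa_0\theta_*\le1/2$, we get
\begin{equation*}
\omega(n_{t+12})\le(1-\kappa_0\theta_*)\,\omega(n_t)+\frac{W(n_t)-\omega(n_t)}2\le(1-\kappa_0\theta_*)W(n_t).
\end{equation*}
The proposition follows because
\begin{equation*}
W(n_{t+13})\le W(2n_{t+12})\le\frac{W(n_t)+\omega(n_{t+12})}2.\qedhere
\end{equation*}
\end{proof}

\subsection{Tools for Lower Bounds}

At time $x$, a set of $m$ old terms can receive weight at most $c(x)m/x$. Placing the remaining weight on very recent terms lets this small push accumulate, which in effect replaces $c$ by $r$.

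\begin{lemma}\label{lem:ramp}
Suppose that $c(x)\ge4$, that $\bar a_x=0$, and that at least $m\ge1$ of the terms $a_1,\ldots,a_x$ equal $1$. Then there is an extension to time $2x$ with
\begin{equation*}
\nu\min\set{1,\frac{mr(x)}x}\le\bar a_{2x}\le\frac12.
\end{equation*}
\end{lemma}

\begin{proof}
Let $f_*,c_*,r_*$ be the values of $f,c,r$ at $x$, and let $G\subset[x]$ be a set of $m$ indices at which the sequence equals $1$. Define
\begin{equation*}
\mu=\min\set{1,\frac{mc_*}x},\quad\eta=28\nu\mu,\quad\sigma=4\nu\min\set{1,\frac{mr_*}x},\quad b=\ceil{\frac{4x}{c_*}}.
\end{equation*}
We show that $a_n=\sigma(n-x)/x$ for $x<n\le2x$ is an extension. This suffices, since it gives $\sigma/4\le\bar a_{2x}\le\sigma/2$.

Fix $x\le n<2x$. Let $H$ consist of the last $b$ indices of $[n]$ if $n-x\ge b$, and let $H=[n]$ otherwise. In the latter case $a_{n+1}\le\sigma b/x$ and $\bar a_n\ge0$. So in both cases the average over $H$ is at least $a_{n+1}-\sigma b/x$. Since $\eta=(1-f(1))\mu/8$, the mixture
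\begin{equation*}
p=f_*\Unif([n])+\eta\,\Unif(G)+(1-f_*-\eta)\Unif(H)
\end{equation*}
is a probability measure. It is admissible because
\begin{equation*}
f_*\le np(j)\le f_*+\frac{2x\eta}m+\max\set{1,\frac{2x}b}\le\frac{c_*}4+\frac{c_*}4+\frac{c_*}2.
\end{equation*}
As $a_{n+1}\le\sigma$, it produces a value of at least
\begin{equation*}
\eta+(1-f_*-\eta)\paren{a_{n+1}-\frac{\sigma b}x}\ge a_{n+1}+\eta-\sigma\paren{f_*+\eta+\frac bx}.
\end{equation*}
Now $f_*+b/x\le5c_*/r_*+1/x$. Each of $\sigma c_*/r_*$, $\sigma/x$ and $\sigma\eta$ is at most $4\nu\mu$, so $\sigma(f_*+\eta+b/x)\le28\nu\mu=\eta$. Thus some available value is at least $a_{n+1}$. Since also $\bar a_n\le a_{n+1}$, the value $a_{n+1}$ is available.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
If $\bar a_x=U$, append copies of $U$. Otherwise normalize so that $\bar a_x=0$ and $U=1$, and let $G\subset[x]$ be a set of $m$ indices at which the sequence equals $1$.

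\smallskip
\noindent\emph{Case 1.} Put $f_*=f(x)$. For $x\le n<y$, the measure $f_*\Unif([n])+(1-f_*)\Unif(G)$ is admissible, as $n/m\le c(x)$. So $1-f_*(1-\bar a_n)$ is available. Choosing this value for $x\le n<y/2$ gives
\begin{equation*}
1-\bar a_{y/2}=\prod_{n=x+1}^{y/2}\paren{1-\frac{1-f_*}n}\le\paren{\frac{x+1}{y/2+1}}^{1-f_*}\le\paren{\frac{4x}y}^{1-f_*}.
\end{equation*}
Then repeat $V=1-f_*(1-\bar a_{y/2})$ until time $y$. During this stretch the mean does not decrease and stays at most $V$, so $V$ remains available.

\smallskip
\noindent\emph{Case 2.} Apply Lemma~\ref{lem:ramp} at the times $z=x,2x,4x,\ldots,y/4$, renormalizing each time. Then repeat $V=\bar a_{y/2}$ until time $y$. We have $0\le V<1$ and
\begin{equation}\label{eq:recover}
1-V\le\exp\Big(-\nu\sum_z\min\set{1,mr(z)/z}\Big).
\end{equation}
For each such $z$ we have $M(z)\ge1/m$, so \eqref{eq:M} gives
\begin{equation*}
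\log\frac{M(z/2)}{M(z)}\le\min\set{\log4,\frac{4r(z)}{zM(z)}}\le4\min\set{1,\frac{mr(z)}z}.
\end{equation*}
The left sides add up to $\log(M(x/2)/M(y/4))\ge\log(M(x)/(16M(y)))$. Substituting into \eqref{eq:recover} yields $1-V\le\ell$.
\end{proof}

\section{Proof of the Main Theorem}

Theorems~\ref{thm:main} and~\ref{thm:rate} both follow at once from the two theorems of this section.

\begin{theorem}\label{thm:convergence}
Suppose $M(1)<\infty$, and let $\kappa=\kappa_0/26$. Every sequence admissible from $k$ satisfies $\omega(n)\le C\omega(1)e^{-\kappa S(n)}$ for all $n$, where $C$ depends only on $f$, $c$ and $k$.
\end{theorem}

\begin{proof}
Call $t$ \emph{exceptional} if $c(n_{t+12})>2c(n_t)$. Since $(2-c)_+\le1/c$, we have $\theta\le2c^{-s}$ with $s=(1-f(1))/2>0$. By Proposition~\ref{prop:doubling} with $w_t=c(n_t)$, the sum of $\theta(n_t)$ over exceptional $t$ is finite.

Choose $t_0$ with $n_{t_0}\ge k$, and let $\mathcal T$ be the set of $t\in\set{t_0,t_0+13,t_0+26,\ldots}$ with $n_{t+13}\le n$. As $\theta$ is bounded and non-increasing,
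\begin{equation*}
\sum_{t\in\mathcal T\text{ not exceptional}}\theta(n_{t+12})\ge\frac{S(n)}{13}-C'
\end{equation*}
with $C'$ independent of $n$. Use Proposition~\ref{prop:upper} at each non-exceptional $t\in\mathcal T$, and the monotonicity of $W$ at the others. This gives
\begin{equation*}
\omega(n)\le W(n)\le\omega(1)\exp\paren{-\frac{\kappa_0}2\paren{\frac{S(n)}{13}-C'}}.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm:divergence}
Fix a non-constant initialization $a_1,\ldots,a_k$.
\begin{itemize}
\item[-] If $M(1)=\infty$, some admissible weights give $\omega(n)=\omega(1)$ for all $n$.
\item[-] If $M(1)<\infty$, some admissible weights give $\omega(n)\ge C^{-1}e^{-CS(n)}$ for a constant $C$ and all $n$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\bar a_k=0$ and, after appending a zero if needed, that $k$ is even. There are three cases.

\medskip
\noindent\emph{Infinite memory.} Suppose $M(1)=\infty$. Then $c$ is unbounded, and we append zeros until the time is a power of two at which $c\ge4$. Since $\sum_{z/2\le m<z}r(m)/m^2\le2r(z)/z$, the sum of $\min\set{1,r(z)/z}$ over powers of two diverges. Repeated use of Lemma~\ref{lem:ramp} with $m=1$, as in \eqref{eq:recover}, therefore brings the mean arbitrarily close to any chosen initial term, however late we start. Alternate between the largest and the smallest initial term, with errors tending to zero. These two values are then the upper and lower limits of $\bar a_n$, and hence of $a_n$.

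\medskip
\noindent\emph{Bounded ceiling.} Suppose $c\le B$, and let $\rho_i=\min\set{1-f(i),c(i)-1}$. We construct a sequence with $a_{2i-1}=-s_i$ and $a_{2i}=s_i$ for $i\ge i_0=k/2+1$. Lemma~\ref{lem:start} provides $s_{i_0}>0$. For $i\ge i_0$, define
\begin{equation*}
w_i\triangleq\frac{s_{i_0}+\cdots+s_i}{i+1}\qquad\text{and}\qquad s_{i+1}\triangleq\rho_iw_i.
\end{equation*}
For $n\in\set{2i,2i+1}$ and $\abs\xi\le\rho_i$, the weights equal to $(1+(-1)^j\xi)/n$ for $k<j\le2i$ and to $1/n$ elsewhere are admissible. At $n=2i$, the choice $\xi=-\rho_ii/(i+1)$ produces $-s_{i+1}$. At $n=2i+1$, the choice $\xi=\rho_i$ produces
\begin{equation*}
\frac{2(i+1)\rho_iw_i-s_{i+1}}{2i+1}=s_{i+1}.
\end{equation*}
So the sequence is admissible. It satisfies $w_{i+1}=w_i(1-\frac{1-\rho_i}{i+2})$, where $1-\rho_i=\max\set{f(i),2-c(i)}\le\sqrt B\,\theta(i)$. Thus for $n\ge i_0$,
\begin{equation*}
\omega(n)\ge2s_{n+1}\ge2\rho_1w_{i_0}\exp\Big(-2\sqrt B\sum_{i\le n}\frac{\theta(i)}i\Big).
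\end{equation*}
By \eqref{eq:scales}, the indices $n_t\le i<n_{t+1}$ contribute at most $7B^2\theta(n_t)$ to the last sum, which is therefore at most $7B^2S(n)$.

\medskip
\noindent\emph{Unbounded ceiling and finite memory.} Let $x_0\ge2k$ be a large power of two, and set $x_{-1}=x_0$. For $i\ge0$, put $q_i=\sqrt{c(x_{i-1})}/16$, and let $x_{i+1}$ be the least power of two with $M(x_{i+1})\le M(x_i)/q_i$. We take $x_0$ so large that $q_0\ge16^5$. The $q_i$ are non-decreasing, and \eqref{eq:M} gives $x_{i+1}\ge4x_i$ and
\begin{equation}\label{eq:ratio}
q_i\le\frac{M(x_i)}{M(x_{i+1})}\le4q_i.
\end{equation}
Call $i\ge1$ \emph{steady} if $r(x_{i+2})\le2r(x_{i-1})$, and define
\begin{equation*}
\ell_i\triangleq\begin{cases}512\,\theta(x_{i-1})&\text{if $i$ is steady},\\(16/q_i)^{\nu/4}&\text{otherwise}.\end{cases}
\end{equation*}

\begin{claim}\label{claim:applies}
For each $i\ge1$, one of the two conditions of Proposition~\ref{prop:lower} holds with $x=x_i$, $y=x_{i+1}$, $m=x_{i-1}/2$ and $\ell=\ell_i$.
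\end{claim}

Indeed, \eqref{eq:ratio} and \eqref{eq:M} give
\begin{equation*}
mM(x_{i+1})\ge\frac{x_{i-1}M(x_{i-1})}{32q_i^2}\ge\frac{c(x_{i-1})}{32q_i^2}=8,
\end{equation*}
so the second condition holds if $i$ is not steady. Suppose $i$ is steady. For every $j\ge0$ we have $M(x_j)\le2(M(x_j)-M(x_{j+1}))\le4r(x_{j+1})/x_j$. Hence
\begin{equation}\label{eq:steady}
r(x_{i-1})\le x_jM(x_j)\le8r(x_{i-1})\quad\text{for } j\in\set{i-1,i,i+1}.
\end{equation}
Combining this with \eqref{eq:ratio},
\begin{equation*}
\frac{x_{i+1}}{x_{i-1}}\le128q_i^2=\frac{c(x_{i-1})}2\qquad\text{and}\qquad\frac{4x_i}{x_{i+1}}\le\frac{32}{q_i}=\frac{512}{\sqrt{c(x_{i-1})}}.
\end{equation*}
By monotonicity of the envelopes, these imply the first condition.

\begin{claim}\label{claim:losses}
If $x_0$ is large enough, then $\ell_i\le1/2$ for all $i\ge1$, and for all $n$,
\begin{equation*}
\sum_{i\ge1:\,x_{i-1}\le n}\ell_i\le\frac12+6\cdot512\,S(n).
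\end{equation*}
\end{claim}

If $i$ is not steady, then $\ell_i\le256^{\nu/4}r(x_{i-1})^{-\nu/16}$, as $r\le c^2$. By Proposition~\ref{prop:doubling} with $w_i=r(x_i)$ and $D=3$, these losses add up to at most $1/2$ when $x_0$ is large. Each steady loss is then also at most $1/2$, after enlarging $x_0$ if needed, because $\theta\to0$.

Now fix $t$, and let $i$ be the first steady index with $n_t\le x_{i-1}<n_{t+1}$, if there is one. By \eqref{eq:ratio}, \eqref{eq:steady} and $r(x_{i-1})\le(16q_i)^4$,
\begin{equation*}
M(x_{i+5})\le\frac{M(x_{i-1})}{q_i^5}\le\frac{8\cdot16^4}{q_in_t}\le\frac1{2n_t}.
\end{equation*}
So $x_{i+5}\ge n_{t+1}$. Thus at most six steady indices $i'$ have $n_t\le x_{i'-1}<n_{t+1}$, and each has $\ell_{i'}\le512\,\theta(n_t)$. This proves the claim.

\medskip
We now build the sequence in stages. At the end of stage $i\ge1$, it is defined up to time $x_i$, and there are numbers $V_0,\ldots,V_i$ such that
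\begin{itemize}
\item[-] $a_n=V_j$ for $x_j/2<n\le x_j$ and $0\le j\le i$;
\item[-] $\bar a_{x_i}$ lies between $V_{i-1}$ and $V_i$.
\end{itemize}
For stage $1$, Lemma~\ref{lem:start} allows $a_n=V_0=\tau>0$ on $(k,x_0]$ and $a_n=V_1=0$ on $(x_0,x_1]$. Given stage $i$, apply Proposition~\ref{prop:lower} with $U=V_{i-1}$ and the parameters of Claim~\ref{claim:applies}, and let $V_{i+1}=V$. The list $V_i,\bar a_{x_i},\bar a_{x_{i+1}},V_{i+1},V_{i-1}$ is monotone. So both properties persist, and
\begin{equation*}
\abs{V_{i+1}-V_i}\ge(1-\ell_i)\abs{V_i-V_{i-1}}.
\end{equation*}
Given $n$, let $j\ge0$ be least with $x_j\ge n$. Then
\begin{equation*}
\omega(n)\ge\abs{V_{j+1}-V_j}\ge\tau\prod_{i=1}^j(1-\ell_i)\ge\tau\exp\Big(-2\sum_{i=1}^j\ell_i\Big),
\end{equation*}
and Claim~\ref{claim:losses} gives the required bound.
\end{proof}

\section{Series Tests}\label{sec:series}

We derive the series test from the main theorems, and then show why it needs both the growth bound and monotonicity.

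\subsection{A Test for Moderate Ceilings}

\begin{proof}[Proof of Corollary~\ref{cor:series}]
The hypothesis gives $M(n)=O(n^{-\epsilon})$, so it suffices to compare $S$ with $\Lambda$. Let $L_t=\log n_t$ and $\lambda(n)=\theta(n)/\log(2c(n))$. The function $\lambda$ is non-increasing, and
\begin{equation*}
L_{t+1}-L_t\le\sum_{n_t\le n<n_{t+1}}\frac1n\le2(L_{t+1}-L_t).
\end{equation*}
By the lower bound in \eqref{eq:scales}, the block $[n_t,n_{t+1})$ contributes at least $\theta(n_{t+1})$ to \eqref{eq:series}. Hence $S(n)\le2+\Lambda(n)$.

Conversely, $n_{t+1}=O(n_t^{1/\epsilon})$, so there is $K$ with $L_{t+1}\le KL_t$ for all $t\ge1$. For every $T\ge2$,
\begin{equation*}
\sum_{t=2}^T(L_{t+1}-L_t)\le K^2L_{T-1}=K^2\sum_{t=2}^T(L_{t-1}-L_{t-2}).
\end{equation*}
By summation by parts, this inequality persists when the terms of both sums are multiplied by the non-increasing weights $\lambda(n_t)\ge0$. The upper bound in \eqref{eq:scales} gives $L_{t-1}-L_{t-2}\le3\log(2c(n_t))$. So for $n_T\le n<n_{T+1}$,
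\begin{equation*}
\Lambda(n)\le\Lambda(n_2)+2\sum_{t=2}^T\lambda(n_t)(L_{t+1}-L_t)\le\Lambda(n_2)+6K^2S(n).\qedhere
\end{equation*}
\end{proof}

\subsection{Limits of Series Tests}

A ceiling that jumps can undo the contraction accumulated over a long stretch of time. The scales register this, but the series \eqref{eq:series} does not.

\begin{prop}
There are monotone envelopes with $c(n)\le\sqrt n$ for $n\ge4$ and $M(1)<\infty$ that satisfy \eqref{eq:series} but do not force convergence.
\end{prop}

\begin{proof}
Let $N_0=1$ and $N_1=4$. For $i\ge1$, set $c=\sqrt{N_i/N_{i-1}}$ and $f=1/c$ on $[N_i,N_{i+1})$. Here $N_{i+1}$ is chosen so large that $N_{i+1}/N_i\ge4N_i/N_{i-1}$ and this block contributes at least $1$ to \eqref{eq:series}. For $n<4$, set $c=2$ and $f=1/2$.

On the $i$-th block $r=N_i/N_{i-1}$, so the block contributes at most $2/N_{i-1}$ to $M(1)$, which is therefore finite. Also $M(N_i)\ge1/N_{i-1}$ by \eqref{eq:M}, and induction gives $n_t\ge N_t$. Hence $\theta(n_t)\le f(N_t)\le2^{-t}$, and Theorem~\ref{thm:main} applies.
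\end{proof}

\begin{prop}
There is no function $\Phi\ge0$ such that arbitrary envelopes force convergence exactly when $\sum_n\Phi(n,f(n),c(n))=\infty$. This remains true within the class $c\equiv5$, $f(n)\in\set{0,1/2}$.
\end{prop}

\begin{proof}
For $b\in\set{0,1}$, let $f_b(n)=0$ if $n\equiv b\pmod2$, and $f_b(n)=1/2$ otherwise. If $n\ge20$ and $f_b(n)=0$, then the uniform measure on $\set{j\le n:j\equiv n+1\pmod4}$ is admissible, since this set has at least $n/5$ elements. Two residue classes modulo $4$ can thus keep the values $0$ and $1$ forever, so neither $f_0$ nor $f_1$ forces convergence. A function $\Phi$ as in the statement would then satisfy
\begin{equation*}
\sum_n\Phi(n,1/2,5)\le\sum_n\Phi(n,f_0(n),5)+\sum_n\Phi(n,f_1(n),5)<\infty.
\end{equation*}
But $f\equiv1/2$ and $c\equiv5$ force convergence by Corollary~\ref{cor:series}.
\end{proof}

\appendix
\section{Appendix}

\begin{prop}\label{prop:scales}
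If $M(1)<\infty$, then \eqref{eq:scales} holds for all $t\ge0$.
\end{prop}

\begin{proof}
By \eqref{eq:M}, $1/(2n_t)\ge M(n_{t+1})\ge c(n_{t+1})/n_{t+1}$. This is the lower bound, and it implies $n_{t+1}\ge3$. By the minimality of $n_{t+1}$ and \eqref{eq:M} again,
\begin{equation*}
\frac1{2n_t}<M(n_{t+1}-1)\le\frac{2r(n_{t+2})}{n_{t+1}-1}+M(n_{t+2})\le\frac{3r(n_{t+2})+1/2}{n_{t+1}}.
\end{equation*}
The upper bound follows from $1\le r\le c^2$.
\end{proof}

\begin{prop}\label{prop:doubling}
Let $0<w_0\le w_1\le\cdots$, let $D\in\NN$ and let $s>0$. Then
\begin{equation*}
\sum_{i:\,w_{i+D}>2w_i}w_i^{-s}\le\frac{Dw_0^{-s}}{1-2^{-s}}.
\end{equation*}
\end{prop}

\begin{proof}
Split the indices in the sum by their residue modulo $D$. Within a class, $w_i$ at least doubles from one index to the next, so the class contributes at most $w_0^{-s}/(1-2^{-s})$.
\end{proof}

\end{document}
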